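\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref,cleveref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\spat}{\mathrm{sp}}
\newcommand{\Paren}[1]{\left(#1\right)}

\title{On the Length of Superpatterns:\\ An Improved Lower Bound via Tie-Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for large $k$, a permutation containing every pattern of length $k$ has length more than $0.144k^2$. This is $6.4\%$ above the counting bound $k^2/e^2$, while the previous record was $0.0076\%$ above it. The proof counts only the occurrences that survive a scoring-based tie-breaking. For words over $k$ letters the same count is sharp: it determines, up to a factor $e^{o(k)}$, the largest number of permutations contained in a word of length $ck^2$.
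\end{abstract}

\section{Introduction}

Let $\sigma$ be a sequence of $n$ positive integers and let $\pi \in S_k$. We say that $\sigma$ \emph{contains} the pattern $\pi$ if there are positions $x_1 < \dots < x_k$ such that $\sigma(x_i) < \sigma(x_j)$ exactly when $\pi(i) < \pi(j)$. We write $f_k(\sigma)$ for the fraction of the $k!$ patterns that $\sigma$ contains. A permutation $\sigma$ with $f_k(\sigma) = 1$ is a \emph{$k$-superpattern}, and $\spat(k)$ denotes the least length of a $k$-superpattern.

The problem of estimating $\spat(k)$ was posed by Arratia~\cite{Arr99}. The inequality $\binom{n}{k} \geq k!$ gives $\spat(k) \geq k^2/e^2$, and he conjectured that this is asymptotically tight. His upper bound $k^2$ was lowered to $(2/3+o(1))k^2$ by Eriksson, Eriksson, Linusson and W\"astlund~\cite{EELW07}, to $(k^2+k)/2$ by Miller~\cite{Mil09}, and to $\lceil (k^2+1)/2 \rceil$ by Engen and Vatter~\cite{EV21}. The constant in the lower bound stood for two decades, until Chroman, Kwan and Singhal~\cite{CKS21} refuted the conjecture by proving $\spat(k) \geq 1.000076\,k^2/e^2$ for large $k$. To our knowledge, this has not been improved since.

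\paragraph{Our Contributions.}
We raise the lower bound as follows.

\begin{theorem} \label{thm:main}
There is a constant $\gamma > 0$ such that, for all large $k$, every permutation $\sigma$ of length at most $0.144k^2$ satisfies $f_k(\sigma) \leq e^{-\gamma k}$. In particular, $\spat(k) > 0.144k^2 > k^2/7$ for all large $k$.
\end{theorem}

\Cref{tab:comparison} lists the known lower bounds. The gain over the counting bound is more than $800$ times that of \cite{CKS21}. We stress that \Cref{thm:main} falls short of determining the asymptotics of $\spat(k)$.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & \textbf{\cite{Arr99}} & \textbf{\cite{CKS21}} & \textbf{This Work} \\
\hline
Lower bound on $\spat(k)/k^2$ & $0.135335$ & $0.135345$ & $0.144$ \\
Ratio to $1/e^2$ & $1$ & $1.000076$ & $1.064$ \\
\hline
\end{tabular}
\caption{Lower bounds on the length of a $k$-superpattern for large $k$, rounded down.}
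\label{tab:comparison}
\end{table}

When $\sigma$ is a word over $\{1,\dots,k\}$, our method solves the counting problem completely on the exponential scale. Here Hunter~\cite{Hun23}, improving on \cite{CKS21}, showed that $f_k(\sigma)$ is exponentially small if $\sigma$ has length $ck^2$ with $c < 1/2$ fixed. We find the exact rate.

\begin{theorem} \label{thm:words}
For every fixed $c \in (0, 1/2)$,
\begin{align*}
\lim_{k \to \infty} \ \max_{\sigma \in \{1,\dots,k\}^{\lfloor ck^2 \rfloor}} f_k(\sigma)^{1/k} = \inf_{\theta > 0} \ e^{\theta c} \cdot \frac{1 - e^{-\theta}}{\theta},
\end{align*}
and the periodic word $12\cdots k\,12\cdots k\cdots$ attains this rate.
\end{theorem}

\paragraph{Overview of Techniques.}
The counting bound charges a pattern once for each of its occurrences. The improvement in \cite{CKS21} comes from entries of an occurrence whose two neighbors are very far apart: it is cheaper to record the relative value of such an entry than its position. These entries are rare, so the gain is small.

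Our starting point is Manurangsi's work on the expansion of random regular graphs~\cite{Man26}. He sharpens a union bound by scoring the vertices and counting only the optimal sets of least total score, which must withstand local moves. We apply this principle to occurrences. An entry can be moved anywhere in the rectangle bounded by its two neighbors in position and its two neighbors in value, and the pattern does not change. When $n = \Theta(k^2)$, such rectangles hold a constant number of entries on average, so one expects many ties. The difficulty is that $\sigma$ is arbitrary, so the horizontal and vertical sides of the rectangles may be correlated. We deal with this in three steps.
\begin{itemize}
\item \emph{A Left-to-Right Score:} In place of the random scores of \cite{Man26}, we use a score that grows with the position. The resulting condition on an entry involves only one of its two horizontal neighbors (\Cref{lem:local}).
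\item \emph{Separating Positions from Values:} We coarsen $\sigma$ to a grid with $O(k)$ rows and columns. Once the rows and columns of an occurrence are fixed, the number of surviving patterns is at most a permanent. After Br\`egman's inequality, the sum over the columns becomes a one-step recursion, which defines a rescaling of the horizontal axis. Only $e^{o(k)}$ rescalings are needed (\Cref{lem:main}).
\item \emph{Eliminating $\sigma$ by Concavity:} For a fixed rescaling, Jensen's inequality bounds the contribution of a horizontal strip in terms of its height alone. What remains is a one-dimensional integral (\Cref{sec:proof}).
\end{itemize}

\paragraph{Other Related Work.}
Leftmost embeddings are a standard tool for words. They are used in \cite{CKS21,Hun23} for small alphabets, and Bukh and Zhou~\cite{BZ16} sharpen a union bound for twins in words by counting lexicographically minimal witnesses. Replacing a nonlinear exponential sum by $e^{o(k)}$ simpler ones is a familiar device from nonlinear large deviations; see e.g.~\cite{CD16}. Random superpatterns are studied in \cite{HK20}, and superpatterns for restricted classes of patterns yield universal point sets for planar graphs~\cite{BCDE14,Gor26}.

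\section{Preliminaries}

We write $[N] := \{1, \dots, N\}$. All asymptotic notation refers to $k \to \infty$, and $k$ is always assumed to be large. We use the bound $k! \geq (k/e)^k$ without comment.

\subsection{Patterns in Grids}

Let $M \subseteq [N]^2$, where the point $(x,y)$ lies in \emph{column} $x$ and \emph{row} $y$. An \emph{occurrence} of $\pi \in S_k$ in $M$ is a pair $(X,Y)$ of subsets $X = \{x_1 < \dots < x_k\}$ and $Y = \{y_1 < \dots < y_k\}$ of $[N]$ such that $(x_i, y_{\pi(i)}) \in M$ for all $i \in [k]$. By convention, $x_0 = y_0 = 0$ and $y_{k+1} = N+1$. Let $f_k(M)$ be the fraction of the patterns in $S_k$ that have an occurrence in $M$.

The next lemma lets us replace a sequence of length $\Theta(k^2)$ by a grid of side $\Theta(k)$.

\begin{lemma} \label{lem:coarse}
For all $c \in (0,1]$ and $\delta \in (0,1/4)$, there is $\eps \in (0,c/2)$ such that the following holds for large $k$. Let
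\begin{align*}
n = \lfloor ck^2 \rfloor, && m = \lceil \eps k \rceil, && N = \lceil n/m \rceil, && k' = k - 2\lceil \delta k \rceil.
\end{align*}
For every $\sigma \in S_n \cup [k]^n$, there is $M \subseteq [N]^2$ with $f_k(\sigma) \leq \delta^k + \binom{k}{k'} f_{k'}(M)$ such that
\begin{itemize}
\item if $\sigma \in S_n$, then each row of $M$ has at most $m$ points, and
\item if $\sigma \in [k]^n$, then $|M| \leq n$ and $M \subseteq [N] \times [k]$.
\end{itemize}
\end{lemma}

\begin{proof}
Put the entry at position $i$ in column $\lceil i/m \rceil$. Put it in row $\lceil \sigma(i)/m \rceil$ if $\sigma \in S_n$, and in row $\sigma(i)$ if $\sigma \in [k]^n$. (Note that $N \geq k$.) The resulting set of points $M$ has the two listed properties.

Let $d = \lceil \delta k \rceil$, and draw $k$ entries at random, one at a time and without replacement. Given the past, a draw falls in an already used column with probability at most $km/(n-k) \leq 2\eps/c$. So the probability that the $k$ entries use at most $k-d$ columns is at most $2^k(2\eps/c)^{d}$. If $\sigma \in S_n$, the same holds for rows. If $\sigma \in [k]^n$, then entries that form a pattern always lie in distinct rows. Since $\binom{n}{k} \leq e^{2k} k!$, the sets of entries that use at most $k-d$ columns or at most $k-d$ rows form at most
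\begin{align*}
2 \cdot (2e^2)^k (2\eps/c)^{\delta k} \cdot k! \leq \delta^k \cdot k!
\end{align*}
patterns, provided that $\eps$ is small enough.

Any other set of $k$ entries includes $k'$ entries in distinct rows and distinct columns. Hence, if it forms the pattern $\pi$, then the restriction of $\pi$ to some $k'$ indices has an occurrence in $M$. For a uniformly random $\pi$ and a fixed set of $k'$ indices, this event has probability $f_{k'}(M)$. A union bound over the sets of indices completes the proof.
\end{proof}

\subsection{Br\`egman's Inequality}

\begin{theorem}[\cite{Bre73}] \label{thm:bregman}
A $k \times k$ matrix with entries in $\{0,1\}$ and positive row sums $r_1, \dots, r_k$ has permanent at most $\prod_{i=1}^k (r_i!)^{1/r_i}$.
\end{theorem}

From $r! \leq e\sqrt{r}\,(r/e)^r$ and $e^u \leq 1+2u$ for $u \in [0,1]$, we get $(r!)^{1/r} \leq (r + 2 + \ln r)/e$. Thus, for large $k$, the permanent is at most
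\begin{align} \label{eq:bregman}
\prod_{i=1}^k \frac{r_i + \sqrt{k}}{e}.
\end{align}
This bound also holds when some row sum is zero, since the permanent then vanishes.

\section{Tie-Breaking Occurrences}

In this section, we fix constants $K, \alpha > 0$ and consider any $M \subseteq [N]^2$ with $N \leq Kk$. All error terms are uniform in $M$.

\subsection{Scores and Local Improvement}

The \emph{score} of a point $(x,y)$ is $Nx + y$, and the score of an occurrence is the total score of its $k$ points. An occurrence of $\pi$ is \emph{minimal} if no occurrence of $\pi$ has a smaller score. For a $k$-set $Y \subseteq [N]$, let $p(Y)$ be the fraction of the patterns in $S_k$ that have a minimal occurrence with row set $Y$. Every pattern that occurs has a minimal occurrence, so
\begin{align} \label{eq:union}
f_k(M) \leq \sum_{Y} p(Y).
\end{align}

For $0 \leq u < v \leq N+1$, the \emph{strip} $(u,v)$ consists of the points $(x,y) \in M$ with $u < y < v$. In each column that meets the strip, the lowest point of the strip is called a \emph{leader}. The \emph{predecessor} of a leader $(x,y)$ is the largest column $b < x$ that meets the strip, or $0$ if there is none.

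\begin{lemma}[Local Optimality] \label{lem:local}
Let $(X,Y)$ be a minimal occurrence of $\pi$, let $i \in [k]$ and let $j = \pi(i)$. Then $(x_i,y_j)$ is a leader of the strip $(y_{j-1},y_{j+1})$, and its predecessor is at most $x_{i-1}$.
\end{lemma}

\begin{proof}
If not, the strip has a point $(x,y)$ with either $x_{i-1} < x < x_i$, or $x = x_i$ and $y < y_j$. Replacing $x_i$ by $x$ and $y_j$ by $y$ preserves the order of the columns and of the rows. This gives an occurrence of $\pi$ with a smaller score.
\end{proof}

\subsection{Counting Minimal Occurrences}

A \emph{clock} is a nondecreasing function $t: [N] \to [0,\alpha k]$. Given a clock, the \emph{gap} of a leader $(x,y)$ with predecessor $b$ is $t(x) - t(b)$ if $b \geq 1$, and $0$ if $b = 0$. By telescoping,
\begin{align} \label{eq:telescope}
\text{the gaps of the leaders of any one strip sum to at most } \alpha k.
\end{align}
A \emph{triple} is a tuple $\tau = (u,y,v)$ of integers with $0 \leq u < y < v \leq N+1$. Its leaders are the leaders of the strip $(u,v)$ that lie in row $y$. We define
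\begin{align*}
\Phi_t(\tau) := \sum_{\text{leaders } \ell \text{ of } \tau} \Paren{1 - e^{-\mathrm{gap}(\ell)}}.
\end{align*}
When $Y$ is clear from the context, we write $\tau_j := (y_{j-1},y_j,y_{j+1})$ for $j \in [k]$. Both of our theorems rest on the following lemma.

\begin{lemma} \label{lem:main}
There is a family $\cT$ of $e^{o(k)}$ clocks such that, for every $k$-set $Y \subseteq [N]$, some $t \in \cT$ satisfies
\begin{align*}
p(Y) \leq \Paren{\frac{e^{\alpha}}{\alpha} \Paren{\frac{1}{k^2} \sum_{j=1}^k \Phi_t(\tau_j) + O(k^{-1/5})}}^k.
\end{align*}
\end{lemma}

We first isolate the step that keeps $\cT$ small. For a triple $\tau$ and $0 \leq x' < x \leq N$, let $\chi_\tau(x',x) = 1$ if $\tau$ has a leader in column $x$ whose predecessor is at most $x'$, and let $\chi_\tau(x',x) = 0$ otherwise. Set $r_Y(x',x) := \sum_{j=1}^k \chi_{\tau_j}(x',x)$.

\begin{lemma} \label{lem:net}
There is a family $\cR$ of $e^{o(k)}$ positive functions such that, for every $k$-set $Y \subseteq [N]$, some $\rho \in \cR$ satisfies
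\begin{align*}
r_Y(x',x) + k^{4/5} \leq k \cdot \rho(x',x) \leq r_Y(x',x) + 3k^{4/5} && \text{for all } 0 \leq x' < x \leq N.
\end{align*}
\end{lemma}

\begin{proof}
Let $q = \lceil \sqrt{k} \rceil$. For each sequence of $q$ triples, average the corresponding functions $\chi_\tau$, add $2k^{-1/5}$, and put the result in $\cR$. Then $|\cR| \leq (N+2)^{3q} = e^{o(k)}$.

Given $Y$, sample $q$ of the triples $\tau_1, \dots, \tau_k$ uniformly and independently. By Hoeffding's inequality, the sample average of $\chi_\tau(x',x)$ differs from $r_Y(x',x)/k$ by more than $k^{-1/5}$ with probability at most $2\exp(-2k^{1/10})$. There are only $O(k^2)$ pairs $(x',x)$, so some sample is accurate for all of them.
\end{proof}

\begin{proof}[Proof of \Cref{lem:main}]
We build one clock for each $\rho \in \cR$. For $z > 0$, define
\begin{align*}
w(0) := 1, && w(x) := z \sum_{x'=0}^{x-1} w(x') \rho(x',x) \quad (x \in [N]), && W(x) := \sum_{x'=0}^{x-1} w(x') \quad (x \in [N+1]).
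\end{align*}
Unrolling the recursion gives
\begin{align} \label{eq:unroll}
W(N+1) = \sum_{X \subseteq [N]} z^{|X|} \prod_{i=1}^{|X|} \rho(x_{i-1},x_i).
\end{align}
As $z$ runs over $(0,\infty)$, this polynomial increases from $1$ to $\infty$. Fix the value of $z$ for which $W(N+1) = e^{\alpha k}$, and let $t(x) := \ln W(x)$ for $x \in [N]$. Since $W(1) = 1$, the function $t$ is a clock, and it depends only on $\rho$. Let $\cT$ be the set of these clocks.

Now fix $Y$, take $\rho$ from \Cref{lem:net}, and let $z, w, W, t$ be as above. By \Cref{lem:local}, the number of patterns of which a given pair $(X,Y)$ is a minimal occurrence is at most the permanent of the matrix $\big(\chi_{\tau_j}(x_{i-1},x_i)\big)_{i,j \in [k]}$. Its row sums are $r_Y(x_{i-1},x_i)$. By \eqref{eq:bregman}, \Cref{lem:net} and \eqref{eq:unroll},
\begin{align} \label{eq:pY}
p(Y) \leq \frac{1}{k!} \sum_{|X| = k} \prod_{i=1}^k \frac{k \cdot \rho(x_{i-1},x_i)}{e} \leq \sum_{|X| = k} \prod_{i=1}^k \rho(x_{i-1},x_i) \leq \Paren{\frac{e^{\alpha}}{z}}^k.
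\end{align}

It remains to bound $1/z$. Using $\ln(1+u) \leq u$, the recursion for $w$, and \Cref{lem:net}, we get
\begin{align*}
\alpha k = \sum_{x=1}^N \ln \frac{W(x+1)}{W(x)} \leq \sum_{x=1}^N \frac{w(x)}{W(x)} \leq \frac{z}{k} \Paren{3Nk^{4/5} + \sum_{j=1}^k \sum_{x=1}^N \sum_{x'=0}^{x-1} \frac{w(x')}{W(x)} \chi_{\tau_j}(x',x)}.
\end{align*}
The innermost sum is zero unless $\tau_j$ has a leader in column $x$. If this leader has predecessor $b \geq 1$, the sum is $1 - W(b)/W(x) = 1 - e^{-(t(x)-t(b))}$. If $b = 0$, which happens at most once for each $j$, the sum is $1$. Therefore
\begin{align*}
\frac{1}{z} \leq \frac{1}{\alpha k^2} \Paren{3Nk^{4/5} + k + \sum_{j=1}^k \Phi_t(\tau_j)}.
\end{align*}
Together with \eqref{eq:pY}, this proves the lemma.
\end{proof}

\section{Improved Bound for Superpatterns: Proof of \Cref{thm:main}}
\label{sec:proof}

Our bound is expressed through the function $F(\lambda) := \exp(-2.2e^{-\lambda})$ on $[0,\infty)$. With $u = 2.2e^{-\lambda}$, we have $F' = uF$ and $F'' = u(u-1)F$. So $F$ is increasing, convex on $[0,\ln 2.2]$, and concave on $[\ln 2.2,\infty)$.

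Let $\hF$ agree with $F$ on $[5/4,\infty)$, and with the tangent line of $F$ at $5/4$ on $[0,5/4]$. Then $\hF$ is increasing and concave, and $\hF \leq 1$. We also have $F \leq \hF$. On $[\ln 2.2,5/4]$ this follows from the concavity of $F$. On $[0,\ln 2.2]$ it follows from the convexity of $F$, because $F(0) < 0.111 < 0.112 < \hF(0)$. Define
\begin{align} \label{eq:def-B}
\Psi(H) := H \cdot \hF(5/H), && I := \int_0^\infty \Psi(H) e^{-H} \, dH, && B(c) := \frac{e^{2\sqrt{5c} + 0.1} \sqrt{I}}{5.5}.
\end{align}
Since $\hF$ is concave and $\hF(0) > 0$, the function $\Psi$ is concave and nondecreasing on $(0,\infty)$.

We need two lemmas, which are proved in the next two subsections.

\begin{lemma} \label{lem:rows}
Let $m, N = \Theta(k)$ with $mN/k^2 \to c$. If each row of $M \subseteq [N]^2$ has at most $m$ points, then $f_k(M) \leq e^{o(k)} B(c)^k$.
\end{lemma}

\begin{lemma} \label{lem:numeric}
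$B(0.144) < 1$.
\end{lemma}

\begin{proof}[Proof of \Cref{thm:main}]
Let $c = 0.144$. Extending a permutation cannot decrease $f_k$, so we may assume that $\sigma$ has length $\lfloor ck^2 \rfloor$. Apply \Cref{lem:coarse}, and then \Cref{lem:rows} with $k'$ in place of $k$. Since $mN/k'^2 \to c/(1-2\delta)^2$, we obtain
\begin{align*}
f_k(\sigma) \leq \delta^k + e^{o(k)} \Paren{(2\delta)^{-2\delta} (1-2\delta)^{-(1-2\delta)} \cdot B\Paren{\frac{c}{(1-2\delta)^2}}^{1-2\delta}}^k.
\end{align*}
As $\delta \to 0$, the expression in the outer parentheses tends to $B(c)$. By \Cref{lem:numeric}, it is less than $1$ for some fixed $\delta > 0$.
\end{proof}

\subsection{Summing over the Rows: Proof of \Cref{lem:rows}}

Let $\alpha := \sqrt{5c}$ and $\eta := 5m/(\alpha k)$. Then $\eta = \Theta(1)$ and $\eta N = (\alpha + o(1))k$. Take $\cT$ from \Cref{lem:main}.

For a clock $t$ and a triple $\tau$, let $\lambda_t(\tau)$ be the sum of the gaps of the leaders of $\tau$, divided by $m$. There are at most $m$ such gaps. Padding them with zeros to $m$ numbers and applying Jensen's inequality gives $\Phi_t(\tau) \leq m(1 - e^{-\lambda_t(\tau)})$. So, for every $Y$, some $t \in \cT$ satisfies
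\begin{align*}
p(Y) \leq \Paren{\frac{\eta e^{\alpha}}{5}}^k \Paren{\frac{1}{k} \sum_{j=1}^k \Paren{1 - e^{-\lambda_t(\tau_j)}} + o(1)}^k \leq e^{o(k)} \Paren{\frac{\eta e^{\alpha + 0.1}}{5.5}}^k \prod_{j=1}^k \sqrt{F(\lambda_t(\tau_j))},
\end{align*}
where the second step uses $a \leq e^{1.1a-1}/1.1$.

For $J \subseteq [k]$, let $Z_t(J) := \sum_Y \prod_{j \in J} F(\lambda_t(\tau_j))$, where $Y$ ranges over all $k$-subsets of $[N]$. Let $J_1$ and $J_2$ be the sets of odd and even elements of $[k]$. By \eqref{eq:union}, the bound $|\cT| = e^{o(k)}$ and the Cauchy--Schwarz inequality,
\begin{align} \label{eq:cs}
f_k(M) \leq e^{o(k)} \Paren{\frac{\eta e^{\alpha + 0.1}}{5.5}}^k \max_{t \in \cT} \sqrt{Z_t(J_1) \cdot Z_t(J_2)}.
\end{align}

Fix $t$ and $J \in \{J_1,J_2\}$, and first fix the rows $y_j$ with $j \notin J$. The remaining rows then vary independently: for $j \in J$, the row $y_j$ takes $h_j := y_{j+1} - y_{j-1} - 1$ values and affects only the factor with index $j$. By \eqref{eq:telescope}, the sum of $\lambda_t(\tau_j)$ over these values is at most $\alpha k/m = 5/\eta$. Since $\hF$ is an increasing concave majorant of $F$,
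\begin{align*}
\sum_{y_j} F(\lambda_t(\tau_j)) \leq h_j \cdot \hF\Paren{\frac{5}{\eta h_j}} = \frac{\Psi(\eta h_j)}{\eta}.
\end{align*}
This bound no longer depends on $M$ or $t$.

The fixed rows are determined by $(h_j)_{j \in J}$, together with $y_1$ if $J = J_2$. Moreover, $\sum_{j \in J} (h_j+1) \leq N+1$. Hence
\begin{align*}
Z_t(J) \leq N e^{\eta(N+1)} \Paren{\sum_{h \geq 1} \frac{\Psi(\eta h)}{\eta} e^{-\eta(h+1)}}^{|J|}.
\end{align*}
As $\Psi$ is nondecreasing, $\eta \Psi(\eta h) e^{-\eta(h+1)} \leq \int_{\eta h}^{\eta(h+1)} \Psi(H)e^{-H} \, dH$. So the sum over $h$ is at most $I/\eta^2$. Using $|J| = k/2 + O(1)$, we conclude that
\begin{align*}
Z_t(J) \leq e^{o(k)} \Paren{\frac{e^{\alpha} \sqrt{I}}{\eta}}^k.
\end{align*}
Substituting this into \eqref{eq:cs} gives $f_k(M) \leq e^{o(k)} B(c)^k$. \qed

\subsection{Bounding the Integral: Proof of \Cref{lem:numeric}}

Let $D(H) := H - \Psi(H) = H(1 - \hF(5/H))$. This function is nonnegative, nondecreasing and convex. If $\xi$ is an exponential random variable with mean $1$, then $I = 1 - \mathbb{E}[D(\xi)]$.

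Consider the intervals $A_i := [i/2,(i+1)/2)$ for $i \in [7]$, and $A_8 := [4,\infty)$. For $i \in [7]$, we have
\begin{align*}
\mathbb{E}[\xi \mid \xi \in A_i] = \frac{i}{2} + 1 - \frac{1}{2(\sqrt{e}-1)} > \frac{i}{2} + 0.229 =: H_i,
\end{align*}
and $\mathbb{E}[\xi \mid \xi \in A_8] = 5 =: H_8$. Jensen's inequality on each interval gives $\mathbb{E}[D(\xi)] \geq \sum_{i=1}^8 \Pr[\xi \in A_i] \cdot D(H_i)$. The factors in this sum are elementary expressions, and their values are listed in \Cref{tab:numeric}.

\begin{table}[h!]
\centering
\begin{tabular}{|c|cccccccc|}
\hline
$H_i$ & 0.729 & 1.229 & 1.729 & 2.229 & 2.729 & 3.229 & 3.729 & 5 \\
\hline
$\Pr[\xi \in A_i]$ & 0.23865 & 0.14474 & 0.08779 & 0.05325 & 0.03229 & 0.01958 & 0.01188 & 0.01831 \\
$D(H_i)$ & 0.0016 & 0.0453 & 0.1986 & 0.4641 & 0.8100 & 1.2061 & 1.6318 & 2.7573 \\
\hline
\end{tabular}
\caption{The terms in the lower bound on $\mathbb{E}[D(\xi)]$. The last two rows are rounded down.}
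\label{tab:numeric}
\end{table}

The eight products add up to more than $0.1687$, so $I < 0.8313$ and $\frac{1}{2}\ln I < -0.09238$. By \eqref{eq:def-B},
\begin{align*}
\ln B(0.144) = 2\sqrt{0.72} + 0.1 - \ln 5.5 + \tfrac{1}{2}\ln I < 1.69706 + 0.1 - 1.70474 - 0.09238 < 0.
\end{align*}
This proves the lemma. \qed

\section{Tight Bound for Words: Proof of \Cref{thm:words}}

Let $n = \lfloor ck^2 \rfloor$.

\paragraph{Upper Bound.}
Fix $\theta > 0$ and $\delta \in (0,1/4)$, and let $c' := c/(1-2\delta)^2$. Given $\sigma \in [k]^n$, take $M$ and $k'$ from \Cref{lem:coarse}, so that $n/k'^2 \to c'$. We apply \Cref{lem:main} with $k'$ in place of $k$ and with $\alpha = \theta c'$.

For any $Y$, the triples $\tau_1, \dots, \tau_{k'}$ have at most $|M| \leq n$ leaders in total, because their middle rows are distinct. By \eqref{eq:telescope}, the gaps of these leaders sum to at most $\alpha k'^2$. Padding with zeros and applying Jensen's inequality gives $\sum_j \Phi_t(\tau_j) \leq n(1 - e^{-\alpha k'^2/n})$ for every clock $t$. Also, $p(Y) = 0$ unless $Y \subseteq [k]$. Hence \eqref{eq:union} and \Cref{lem:coarse,lem:main} yield
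\begin{align*}
f_k(\sigma) \leq \delta^k + \binom{k}{k'}^2 \Paren{e^{\theta c'} \cdot \frac{1 - e^{-\theta}}{\theta} + o(1)}^{k'}.
\end{align*}
Take $k$-th roots, let $k \to \infty$ and then $\delta \to 0$, and take the infimum over $\theta$.

\paragraph{Lower Bound.}
The periodic word $\sigma$ of length $n$ has $q = \lfloor n/k \rfloor$ full periods. It contains every $\pi \in S_k$ with fewer than $q$ descents, since each increasing run of $\pi$ fits into one period. The number of descents of a uniformly random $\pi \in S_k$ is distributed as $\lfloor U_1 + \dots + U_k \rfloor$, where the $U_i$ are independent and uniform on $[0,1]$~\cite{Tan73}. So $f_k(\sigma) \geq \Pr[U_1 + \dots + U_k < q]$. Since $q/k \to c \in (0,1/2)$, Cram\'er's theorem gives
\begin{align*}
\lim_{k \to \infty} \Pr[U_1 + \dots + U_k < q]^{1/k} = \inf_{\theta > 0} \ e^{\theta c} \cdot \mathbb{E}[e^{-\theta U_1}] = \inf_{\theta > 0} \ e^{\theta c} \cdot \frac{1 - e^{-\theta}}{\theta}.
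\end{align*}
This matches the upper bound. \qed

\section{Conclusion and Research Direction}

Counting only the occurrences of least score gives the exact exponential rate for words over $k$ letters, and the bound $\spat(k) > 0.144k^2$ for permutations. The asymptotics of $\spat(k)$ are not resolved here, and we see two places where our argument may lose. First, we treat each strip on its own, as if the points of all strips could be evenly spaced at the same time. A two-dimensional packing inequality might do better. Second, \Cref{lem:local} moves one point at a time, whereas a point can also make room by pushing its neighbors in value. Such moves tie together distant columns, so they are not captured by a single permanent. It would be interesting to find a version of \Cref{lem:main} that accounts for them.

\begin{thebibliography}{EELW07}

\bibitem[Arr99]{Arr99}
R.~Arratia. On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern. \emph{Electron. J. Combin.}, 6:N1, 1999.

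\bibitem[BCDE14]{BCDE14}
M.~J. Bannister, Z.~Cheng, W.~E. Devanny, and D.~Eppstein. Superpatterns and universal point sets. \emph{J. Graph Algorithms Appl.}, 18, 2014.

\bibitem[Br\`e73]{Bre73}
L.~M. Br\`egman. Some properties of nonnegative matrices and their permanents. \emph{Soviet Math. Dokl.}, 14, 1973.

\bibitem[BZ16]{BZ16}
B.~Bukh and L.~Zhou. Twins in words and long common subsequences in permutations. \emph{Israel J. Math.}, 213, 2016.

\bibitem[CD16]{CD16}
S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.}, 299, 2016.

\bibitem[CKS21]{CKS21}
Z.~Chroman, M.~Kwan, and M.~Singhal. Lower bounds for superpatterns and universal sequences. \emph{J. Combin. Theory Ser. A}, 182, 2021.

\bibitem[EELW07]{EELW07}
H.~Eriksson, K.~Eriksson, S.~Linusson, and J.~W\"astlund. Dense packing of patterns in a permutation. \emph{Ann. Comb.}, 11, 2007.

\bibitem[EV21]{EV21}
M.~Engen and V.~Vatter. Containing all permutations. \emph{Amer. Math. Monthly}, 128, 2021.

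\bibitem[Gor26]{Gor26}
T.~Gordon. Almost linear universal point sets for planar graphs. arXiv:2609.10916, 2026.

\bibitem[HK20]{HK20}
X.~He and M.~Kwan. Universality of random permutations. \emph{Bull. Lond. Math. Soc.}, 52, 2020.

\bibitem[Hun23]{Hun23}
Z.~Hunter. An asymptotically tight lower bound for superpatterns with small alphabets. \emph{Combinatorial Theory}, 3, 2023.

\bibitem[Man26]{Man26}
P.~Manurangsi. On expansion of random regular graphs: Improved lower bounds for small even degrees. arXiv:2604.00488, 2026.

\bibitem[Mil09]{Mil09}
A.~Miller. Asymptotic bounds for permutations containing many different patterns. \emph{J. Combin. Theory Ser. A}, 116, 2009.

\bibitem[Tan73]{Tan73}
S.~Tanny. A probabilistic interpretation of Eulerian numbers. \emph{Duke Math. J.}, 40, 1973.

\end{thebibliography}

\end{document}
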